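# Monoidal Algebraicity of Chromatic Homotopy without Obstruction Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan proved that the homotopy $k$-category of $E$-local spectra at height $h$ is algebraic as a symmetric monoidal category once the prime is large compared to $h$ and $k$. We give a short proof, which also lowers his bound on the prime by $h/2$. Dimension shifting takes the place of Goerss–Hopkins obstruction theory, and a deletion–contraction argument on graphs takes the place of the arity approximation theorem for $\infty$-operads.

## 1 Introduction

Let $E$ be Morava $E$-theory of height $h$ at a prime $p$. The Adams–Novikov spectral sequence computes maps between $E$-local spectra from Ext groups of comodules. At large primes it is constrained in two ways. The underlying Hopf algebroid can be taken to be concentrated in degrees divisible by $2p-2$, and its Ext groups vanish above degree $h^2+h$. When the first number is much larger than the second, the low-dimensional part of $E$-local homotopy theory is determined by algebra. Barkan [Bar23] showed that this includes the smash product. The purpose of this paper is to derive his theorem directly from these two constraints.

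### 1.1 Main results

The Hopkins–Ravenel theorem [Rav92, Chapter 8], in the form given by Mathew [Mat16, §3–4], describes the $\infty$-category of $E$-local spectra by a symmetric monoidal equivalence
$$\mathrm{Sp}_{p,h}\simeq \operatorname{Tot}\mathrm{Mod}_{E^{\otimes\bullet+1}}. \tag{I}$$
Let $H\pi_*$ be the lax symmetric monoidal functor $X\mapsto\bigoplus_n\Sigma^nH\pi_nX$. As in [Bar23], *Franke's category* is
$$\mathrm{Fr}_{p,h}:=\operatorname{Tot}\mathrm{Mod}_{H\pi_*(E^{\otimes\bullet+1})}.$$
We write $\mathrm h_k$ for the operation of $(k-1)$-truncating all mapping spaces.

**Theorem A.** *Let $h,k\ge1$. If $p>\frac12h^2+\frac{k+2}{2}h+\frac{k+1}{2}$, there is a symmetric monoidal equivalence*
$$\mathrm h_k\mathrm{Sp}_{p,h}\simeq \mathrm h_k\mathrm{Fr}_{p,h}.$$

The main theorem of [Bar23] is the same statement with $k+3$ in place of $k+2$, so it follows from Theorem A. (The omitted cases are trivial. For $k=0$ both sides are contractible, and for $h=0$ both are $\mathrm h_k\mathrm{Mod}_{H\mathbb Q}$.) The same argument applies to module categories.

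**Theorem B.** *Let $R$ be an $\mathbb E_\infty$-ring such that $\pi_*R$ is concentrated in degrees divisible by $q\geq 1$ and has graded global dimension at most $d$. If $k\ge 1$ and $q\ge(k+2)d+k$, there is a symmetric monoidal equivalence $\mathrm h_k\mathrm{Mod}_R\simeq\mathrm h_k\mathrm{Mod}_{H\pi_*R}$.*

The corresponding theorem of [Bar23] requires $q\ge (k+4)d+k$.

**Remark 1.1 (Historical overview).** Bousfield [Bou85] classified $E$-local spectra algebraically at height one and odd primes. Franke [Fra96] proposed the generalization to all heights, but Patchkoria found a gap in his argument. Barthel, Schlank and Stapleton [BSS20] proved a symmetric monoidal statement in the limit $p\to\infty$. Non-monoidal equivalences at explicit primes are due to Pstrągowski [Pst21] and, in Franke's range, to Patchkoria and Pstrągowski [PP21]. We borrow from these papers the splitting of comodules by degree and the use of injective objects. The latter also appears in [Dev97].

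**Remark 1.2 (Relation to Barkan's proof).** The outline of our proof is Barkan's, and extends that of [Pst21]: pass to Whitehead towers, compare the two sides modulo a power of $\tau$, and use only operations of bounded arity. We replace each of the three technical steps.

1. In [Bar23] the comparison modulo $\tau^q$ is built inductively from square-zero extensions and cotangent complexes. We rescale the filtration, which places everything in the heart of a $t$-structure (Lemma 2.3). The rescaling functor itself appears in [Bar23], where it is used to construct the $\tau$-adic tower.
2. In [Bar23] objects and morphisms are lifted through a Goerss–Hopkins tower, which requires an obstruction theory and a convergence theorem. We use one cofiber sequence and induction on homological dimension (§3.1). We never determine which objects lift, only that two functors have the same image.
3. In [Bar23] the passage from low arity to all arities uses the main theorem of [Bar22]. We prove a coherence statement for functors directly in Appendix A. It needs one arity less, as Barkan anticipated, and this accounts for the improved bound.

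No result of [Bar23] or [Bar22] is used below.

### 1.2 Conventions

We use the language of [HTT] and [HA], and "operad" means $\infty$-operad. Mapping spaces are written $\mathrm{Map}$, mapping spectra $\mathrm{map}$, and homotopy classes $[-,-]$. A spectrum is *$n$-connective* if $\pi_j=0$ for $j<n$. Modules and comodules over discrete rings are graded. A cofiber sequence is *exact* if it is short exact on homotopy groups.

## 2 A setting for the comparison

### 2.1 Overview and definitions

Fix $q\ge1$. A graded abelian group is *sparse* if it is concentrated in degrees divisible by $q$. A spectrum is sparse if its homotopy is.

**Definition 2.1.** Let $(B,\Gamma)$ be a graded Hopf algebroid with $\Gamma$ flat over $B$. A *model* of $(B,\Gamma)$ is a cosimplicial $\mathbb E_\infty$-ring $R^\bullet$ together with an isomorphism of cosimplicial graded rings $\pi_*R^\bullet\cong\Gamma^{\otimes_B\bullet}$. We put $\mathcal C(R):=\operatorname{Tot}\mathrm{Mod}_{R^\bullet}$.

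Theorems A and B are instances of the following statement.

**Theorem C.** *Let $(B,\Gamma)$ be a flat graded Hopf algebroid such that*

1. *$B$ and $\Gamma$ are sparse,*
2. *every $\Gamma$-comodule has injective dimension at most $d$,*
3. *every $B$-module has flat dimension at most $e$.*

*If $k\ge1$ and $q\ge d+(k+1)e+k$, then for any two models $R^\bullet$ and $R'^\bullet$ there is a symmetric monoidal equivalence $\mathrm h_k\mathcal C(R)\simeq\mathrm h_k\mathcal C(R')$.*

We will construct lax symmetric monoidal functors
$$\mathcal C(R)\xrightarrow{\ \Phi\ }\overline{\mathcal E}\xleftarrow{\ \Phi'\ }\mathcal C(R')$$
with the same essential image. Both will be equivalences on $(k-1)$-truncated multi-mapping spaces through arity $k+2$. By Appendix A this is enough.

### 2.2 Whitehead towers

Let $\mathcal F$ be the $\infty$-category of filtered spectra $F=(\cdots\to F_{s+1}\to F_s\to\cdots)$, with the Day convolution
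$$(F\otimes F')_s=\operatorname*{colim}_{i+j\ge s}F_i\otimes F'_j .$$
Put $F(n)_s=F_{s+n}$. For $n\geq 0$ the transition maps give $\tau^n\colon F(n)\to F$. The colimit $F\mapsto F_{-\infty}$ is symmetric monoidal. The functor $\pi_\Delta F:=(\pi_sF_s)_{s\in\mathbb Z}$ to graded abelian groups is lax symmetric monoidal.

For $w\ge1$, the *$t$-structure of slope $w$* on $\mathcal F$ has as connective objects those $F$ for which each $F_s$ is $ws$-connective. Its truncations are computed termwise. By the formula above, it is compatible with the tensor product. The functor $F\mapsto(\pi_{ws}F_s)_s$ identifies its heart, symmetric monoidally, with graded abelian groups concentrated in degrees divisible by $w$.

On the connective objects of slope $1$, the colimit functor has a fully faithful right adjoint. This is the *Whitehead tower* $W$, given by $(WX)_s=X_{\ge s}$. As the right adjoint of a symmetric monoidal functor, $W$ is lax symmetric monoidal.

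**Lemma 2.2.** *Let $R$ be an $\mathbb E_\infty$-ring.*

1. *The colimit functor restricts to an equivalence of operads from the full suboperad of $\mathrm{Mod}_{WR}(\mathcal F)$ spanned by Whitehead towers to $\mathrm{Mod}_R$. Its inverse is $W$.*
2. *$W$ preserves direct sums and takes exact cofiber sequences to cofiber sequences.*
3. *If $M,N$ are $R$-modules and $\pi_*M$ is flat over $\pi_*R$, then $WM\otimes_{WR}WN\simeq W(M\otimes_RN)$.*

*Proof.* (1) The adjunction lifts to one between connective $WR$-modules and $R$-modules, and its counit is still an equivalence. The left adjoint is symmetric monoidal, so for all $r\geq0$
$$\mathrm{Map}_{WR}(WM_1\otimes_{WR}\cdots\otimes_{WR} WM_r,WN)\simeq\mathrm{Map}_R(M_1\otimes_R\cdots\otimes_R M_r,N).$$

(2) This holds for each connective cover $(-)_{\ge s}$.

(3) Write $\pi_{**}F=(\pi_tF_s)_{t,s}$, so that $\pi_{**}WM=(\pi_*M)[\tau]$. This is flat over $\pi_{**}WR=(\pi_*R)[\tau]$. The Künneth map
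$$\pi_{**}WM\otimes_{\pi_{**}WR}\pi_{**}P\longrightarrow\pi_{**}(WM\otimes_{WR}P)$$
is therefore a map of homology theories in the $WR$-module $P$. It is an isomorphism on the generators $\Sigma^aWR(b)$, hence for all $P$. Taking $P=WN$ shows that the natural map in (3) is an isomorphism on $\pi_{**}$. ∎

### 2.3 Reduction modulo $\tau^q$

Let $\mu\colon\mathcal F\to\mathcal F$ be left Kan extension along multiplication by $q$ on $\mathbb Z$, so that
$$(\mu F)_s=F_{\lceil s/q\rceil}.$$
This functor is symmetric monoidal and fully faithful. Its image consists of those $F$ for which $F_{s+1}\to F_s$ is an equivalence whenever $q\nmid s$.

The cofiber $\mathbb 1/\tau$ is a commutative algebra in $\mathcal F$ [Lur15, Proposition 3.2.5]. Hence so is $\mathbb 1/\tau^q\simeq\mu(\mathbb 1/\tau)$, and we obtain a lax symmetric monoidal functor
$$X\longmapsto\overline X:=WX\otimes\mathbb 1/\tau^q,\qquad \overline X_s=X_{[s,\,s+q-1]}.$$
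The map $WX\to\overline X$ identifies $\pi_\Delta\overline X$ with $\pi_*X$, compatibly with the lax monoidal structures.

**Lemma 2.3.** *Let $\mathcal H\subseteq\mathcal F$ be the full suboperad spanned by the objects $\mu F$ with $F$ in the heart of slope $q$. Then $\pi_\Delta$ is an equivalence of operads from $\mathcal H$ to sparse graded abelian groups. If $X$ is a sparse spectrum, then $\overline X\in\mathcal H$.*

*Proof.* Since $\mu$ is symmetric monoidal and fully faithful, $\mathcal H$ is equivalent to the full suboperad of $\mathcal F$ spanned by the heart. The $t$-structure is compatible with the tensor product, so this is the operad underlying the symmetric monoidal category of sparse graded abelian groups. The resulting equivalence is $\pi_\Delta$.

The interval $[s,s+q-1]$ contains exactly one multiple of $q$, namely $q\lceil s/q\rceil$. If $X$ is sparse, $\overline X_s$ is concentrated in that degree, and $\overline X_{s+1}\to\overline X_s$ is an equivalence for $q\nmid s$. Thus $\overline X\in\mathcal H$. ∎

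In particular, a diagram of commutative algebras and modules whose terms lie in $\mathcal H$ is determined by its image under $\pi_\Delta$.

### 2.4 The categories attached to a model

Let $R^\bullet$ be a model of $(B,\Gamma)$. Consider the stable symmetric monoidal $\infty$-categories
$$\mathcal C=\operatorname{Tot}\mathrm{Mod}_{R^\bullet},\qquad \mathcal E=\operatorname{Tot}\mathrm{Mod}_{WR^\bullet}(\mathcal F),\qquad\overline{\mathcal E}=\operatorname{Tot}\mathrm{Mod}_{\overline R{}^\bullet}(\mathcal F).$$
These limits may be computed over the subcategory $\Delta_{\mathrm{inj}}\subseteq\Delta$ [HTT, Lemma 6.5.3.7], where every transition map is flat on homotopy groups. For $X\in\mathcal C$, the diagram $\pi_*X^\bullet$ is then the descent datum of a $\Gamma$-comodule structure on $\pi_*X^0$. We call this comodule $\pi_*X$. The functor $\pi_*$ is homological and conservative.

By Lemma 2.2(3), base change along the coface maps preserves Whitehead towers. Passing to the limit in Lemma 2.2(1) identifies $\mathcal C$ with the full suboperad of $\mathcal E$ spanned by the levelwise Whitehead towers. We write $W\colon\mathcal C\to\mathcal E$ for the inclusion. It preserves the unit, preserves direct sums, and takes exact cofiber sequences to cofiber sequences. It also satisfies
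$$W(\Sigma^jX)\simeq\Sigma^j(WX)(-j), \tag{II}$$
because the right side is a levelwise Whitehead tower with colimit $\Sigma^jX$. We define the lax symmetric monoidal functor
$$\Phi\colon\mathcal C\xrightarrow{\ W\ }\mathcal E\xrightarrow{\ -\otimes\mathbb 1/\tau^q\ }\overline{\mathcal E},\qquad (\Phi X)^n=\overline{X^n}.$$

**Lemma 2.4.** *The evaluation functors $\mathcal C\to\mathrm{Mod}_{R^0}$ and $\mathcal E\to\mathrm{Mod}_{WR^0}(\mathcal F)$ have right adjoints, both denoted $V$. For an $R^0$-module $N$, the counit exhibits $\pi_*VN$ as the cofree comodule $\Gamma\otimes_B\pi_*N$, and $V(WN)\simeq W(VN)$.*

*Proof.* Let $S^\bullet$ be $R^\bullet$ or $WR^\bullet$. For each $[m]\to[n]$ in $\Delta$, the map $S^{m+1}\otimes_{S^m}S^n\to S^{n+1}$ formed using the cofaces $d^0$ is an equivalence. For $R^\bullet$ this holds because $d^0$ is flat and $(B,\Gamma)$ is a cogroupoid. For $WR^\bullet$ it then follows from Lemma 2.2(3).

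This is the Beck–Chevalley condition of [HA, Theorem 4.7.5.2], applied to the opposite categories. That theorem gives a right adjoint $V$ for which the canonical map $(VN)^0\to S^1\otimes_{S^0}N$ is an equivalence. Evaluation is conservative. Hence a map $\epsilon\colon Y^0\to N$ exhibits $Y$ as $VN$ if and only if the composite
$$Y^0\xrightarrow{\ d^0\ }Y^1\simeq S^1\otimes_{S^0}Y^0\xrightarrow{\ 1\otimes\epsilon\ }S^1\otimes_{S^0}N$$
is an equivalence, where the tensor products are formed along $d^1$.

For $S^\bullet=R^\bullet$, this composite induces on homotopy groups the comodule map $\pi_*Y\to\Gamma\otimes_B\pi_*N$ adjoint to $\pi_*\epsilon$. This identifies $\pi_*VN$. By Lemma 2.2(3), $W$ carries the composite for $\epsilon$ to the composite for $W\epsilon$. This identifies $V(WN)$. ∎

Call an $R^0$-module $N$ *injective* if $\pi_*N$ is an injective $B$-module and $[M,N]\to\mathrm{Hom}_B(\pi_*M,\pi_*N)$ is a bijection for all $R^0$-modules $M$. By Brown representability, every injective $B$-module is the homotopy of such an $N$.

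**Lemma 2.5.** *For every injective comodule $J$ there is an object $I_J\in\mathcal C$ with $\pi_*I_J\cong J$ such that $[X,I_J]\to\mathrm{Hom}_\Gamma(\pi_*X,J)$ is a bijection for all $X$. It is a retract of $VN$ for some injective $N$.*

*Proof.* Choose an injective $N$ and an embedding of $B$-modules $J\to\pi_*N$. By Lemma 2.4,
$$[X,VN]\cong\mathrm{Hom}_B(\pi_*X,\pi_*N)\cong\mathrm{Hom}_\Gamma(\pi_*X,\pi_*VN).$$
The adjoint map $J\to\pi_*VN$ is a monomorphism of comodules, so it splits. The resulting idempotent of $\pi_*VN$ comes from an idempotent in $[VN,VN]$. Idempotents split in a triangulated category with countable sums [Nee01, Proposition 1.6.8], and we let $I_J$ be the corresponding retract. ∎

Two consequences will be used. First, if $\pi_*X$ is injective then $X\simeq I_{\pi_*X}$. Second, if $\pi_*X$ has injective dimension $n>0$, embedding it in an injective comodule gives an exact cofiber sequence
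$$X\to I\to Z \tag{III}$$
in which $\pi_*I$ is injective and $\pi_*Z$ has injective dimension $n-1$.

## 3 Connectivity and algebraicity

### 3.1 The comparison functor

Throughout this subsection we assume the hypotheses of Theorem C.

**Proposition 3.1.** *For $r\ge1$ and $X_1,\dots,X_r,Y\in\mathcal C$, the spectrum*
$$\mathrm{map}_{\mathcal E}(WX_1\otimes\cdots\otimes WX_r,\,WY)$$
*is $(-d-(r-1)e)$-connective.*

*Proof.* We use repeatedly that the fiber of a map of $c$-connective spectra is $(c-1)$-connective.

*Step 1: resolving the target.* The functor $W$ takes (III) to a cofiber sequence. By induction on the injective dimension of $\pi_*Y$, it suffices to show that the spectrum is $(-(r-1)e)$-connective when $\pi_*Y$ is injective. By Lemma 2.5 we may take $Y=VN$ with $N$ injective. By Lemma 2.4 the spectrum is then
$$\mathrm{map}_{WR^0}(WM_1\otimes\cdots\otimes WM_r,\,WN),\qquad M_i=X_i^0,$$
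with tensor products over $WR^0$. From now on the $M_i$ may be arbitrary $R^0$-modules.

*Step 2: resolving all inputs but one.* Every $R^0$-module $M$ fits in an exact cofiber sequence
$$M'\to L\to M \tag{IV}$$
with $L$ a sum of shifts of $R^0$. If $\pi_*M$ is not flat, then $\pi_*M'$ has smaller flat dimension. Apply this at most $e$ times to each of $M_2,\dots,M_r$. Each application costs one degree of connectivity. It therefore suffices to show that the spectrum is $0$-connective when $\pi_*M_2,\dots,\pi_*M_r$ are flat. In that case the source is $W(M_1\otimes\cdots\otimes M_r)$ by Lemma 2.2(3), so we may assume $r=1$.

*Step 3: one input.* Put $T_j(M)=\pi_{-j}\,\mathrm{map}_{WR^0}(WM,WN)$. We must show that $T_j=0$ for $j\ge1$. We have
$$\mathrm{map}_{WR^0}(W\Sigma^tR^0,WN)\simeq\Sigma^{-t}N_{\ge t},$$
which is connective. Products of connective spectra are connective, so $T_j(L)=0$ for $j\geq 1$ and $L$ as in (IV). Thus (IV) gives exact sequences
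$$T_{j-1}(L)\to T_{j-1}(M')\to T_j(M)\to0\qquad(j\ge1).$$
By Lemma 2.2(1), $T_0(M)=[M,N]=\mathrm{Hom}_B(\pi_*M,\pi_*N)$. Since $\pi_*N$ is injective, $T_0(L)\to T_0(M')$ is onto. So $T_1=0$, and $T_j=0$ for all $j\ge1$ by induction. ∎

**Corollary 3.2.** *For $0\le r\le k+2$, the map*
$$\mathrm{Mul}_{\mathcal C}(X_1,\dots,X_r;Y)\longrightarrow\mathrm{Mul}_{\overline{\mathcal E}}(\Phi X_1,\dots,\Phi X_r;\Phi Y)$$
*is an equivalence on $(k-1)$-truncations. In particular, $\Phi$ is bijective on homotopy classes of maps.*

*Proof.* Put $P=WX_1\otimes\cdots\otimes WX_r$. Since $W$ preserves the unit, we may assume $r\ge1$. By the adjunction between extension and restriction of scalars, the map in question is $\Omega^\infty$ of
$$\mathrm{map}_{\mathcal E}(P,WY)\longrightarrow\mathrm{map}_{\mathcal E}(P,WY\otimes\mathbb 1/\tau^q).$$
By (II), its fiber is
$$\mathrm{map}_{\mathcal E}\big(P,(WY)(q)\big)\simeq\Sigma^q\,\mathrm{map}_{\mathcal E}(P,W\Sigma^{-q}Y).$$
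By Proposition 3.1 this is $(q-d-(r-1)e)$-connective, and $q-d-(r-1)e\ge k$. The map is therefore an isomorphism on $\pi_j$ for $j<k$. ∎

Now let $R'^\bullet$ be a second model, with associated $\mathcal C'$, $\overline{\mathcal E}{}'$ and $\Phi'$. All $R^n$ and $R'^n$ are sparse. By Lemma 2.3, the isomorphism $\pi_*R^\bullet\cong\pi_*R'^\bullet$ lifts to an equivalence
$$\overline R{}^\bullet\simeq\overline{R'}{}^\bullet$$
of cosimplicial commutative algebras in $\mathcal F$. We use it to identify $\overline{\mathcal E}$ with $\overline{\mathcal E}{}'$. This identification is symmetric monoidal. It commutes with the twists $(n)$ and with $\pi_\Delta$.

**Proposition 3.3.** *The functors $\Phi\colon\mathcal C\to\overline{\mathcal E}$ and $\Phi'\colon\mathcal C'\to\overline{\mathcal E}$ have the same essential image.*

*Proof.* By symmetry it suffices to find, for each $X\in\mathcal C$, an object $X'\in\mathcal C'$ with $\Phi X\simeq\Phi'X'$. We use induction on the injective dimension of $J=\pi_*X$.

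Suppose that $J$ is injective. Since $B$ and $\Gamma$ are sparse, $J$ splits according to degree modulo $q$ as $\bigoplus_{j=0}^{q-1}\Sigma^jJ_j$, with each $J_j$ sparse and injective. Hence $X\simeq\bigoplus_j\Sigma^jI_{J_j}$. By (II) and additivity, we may assume that $J$ itself is sparse.

Let $X'\in\mathcal C'$ be the object with $\pi_*X'\cong J$ given by Lemma 2.5. All $X^n$ and $X'^n$ are sparse. So $\Phi X$ and $\Phi'X'$ are $\Delta_{\mathrm{inj}}$-indexed diagrams of modules over $\overline R{}^\bullet\simeq\overline{R'}{}^\bullet$ with terms in $\mathcal H$. Under $\pi_\Delta$ both become the descent datum of $J$. They are equivalent by Lemma 2.3.

If $J$ is not injective, choose an exact cofiber sequence $X\to I\xrightarrow{f}Z$ as in (III). By induction there are equivalences $\Phi I\simeq\Phi'I'$ and $\Phi Z\simeq\Phi'Z'$. By Corollary 3.2 there is a map $f'\colon I'\to Z'$ such that $\Phi'f'$ corresponds to $\Phi f$. Applying $\pi_\Delta$ in cosimplicial degree zero identifies $\pi_*f'$ with $\pi_*f$, so $\pi_*f'$ is surjective. Put $X'=\operatorname{fib}(f')$. Both $\Phi$ and $\Phi'$ take exact cofiber sequences to cofiber sequences, so
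$$\Phi'X'\simeq\operatorname{fib}(\Phi'f')\simeq\operatorname{fib}(\Phi f)\simeq\Phi X.\qquad∎$$

### 3.2 Algebraicity theorems

*Proof of Theorem C.* Let $\mathcal M\subseteq\overline{\mathcal E}$ be the full suboperad spanned by the common essential image of $\Phi$ and $\Phi'$. For an operad $\mathcal O^\otimes\to\mathrm{Fin}_*$, let $\mathcal O^\otimes_{\le k+2}$ be its restriction to the full subcategory $\mathrm{Fin}_*^{\le k+2}$ of sets $S_+$ with $|S|\le k+2$.

Each mapping space of $\mathcal O^\otimes_{\le k+2}$ is a disjoint union of finite products of multi-mapping spaces of arity at most $k+2$. Since $k\geq1$, the $(k-1)$-truncation commutes with both operations. Corollary 3.2 and Proposition 3.3 therefore give equivalences over $\mathrm{Fin}_*^{\le k+2}$:
$$\mathrm h_k\big(\mathcal C^\otimes_{\le k+2}\big)\xrightarrow{\ \simeq\ }\mathrm h_k\big(\mathcal M^\otimes_{\le k+2}\big)\xleftarrow{\ \simeq\ }\mathrm h_k\big(\mathcal C'^\otimes_{\le k+2}\big).$$
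The same description of mapping spaces identifies the outer terms with $(\mathrm h_k\mathcal C)^\otimes_{\le k+2}$ and $(\mathrm h_k\mathcal C')^\otimes_{\le k+2}$. These are cocartesian fibrations, and any equivalence over the base preserves cocartesian edges.

Straightening, we find that the functors $\mathrm{Fin}_*\to\mathrm{Cat}_\infty$ which define the symmetric monoidal categories $\mathrm h_k\mathcal C$ and $\mathrm h_k\mathcal C'$ become equivalent on $\mathrm{Fin}_*^{\le k+2}$. By Proposition A.1, this equivalence extends to a symmetric monoidal functor. That functor is an equivalence, because it is one on underlying categories. ∎

#### 3.2.1 Module categories

*Proof of Theorem B.* The constant cosimplicial rings $R$ and $H\pi_*R$ are models of the Hopf algebroid $B=\Gamma=\pi_*R$. Apply Theorem C with $e=d$. ∎

#### 3.2.2 Chromatic homotopy

We have $E_*=E_0[u^{\pm1}]$, with $|u|=2$ and $E_0$ a regular local ring of dimension $h$. By the Goerss–Hopkins–Miller theorem [GH04], the group $\mathbb F_p^\times\subseteq\mathbb Z_p^\times$ acts on $E$ by $\mathbb E_\infty$-maps. It fixes $E_0$ and acts on $u$ by a faithful character. As in [Bar23], put
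$$A=E^{h\mathbb F_p^\times},\qquad q=2p-2.$$
Then $A_*=E_0[u^{\pm(p-1)}]$ is sparse and has graded global dimension $h$. Moreover, $E$ is a free $A$-module on $1,u,\dots,u^{p-2}$.

The ring $A$ is even and $p$-local, so it has a $p$-typical complex orientation. It is Landweber exact of height $h$, because $E$ is and $A_*\to E_*$ is faithfully flat. Hence
$$A_*A\cong A_*\otimes_{BP_*}BP_*BP\otimes_{BP_*}A_*$$
is flat over $A_*$ and sparse. Both $A^{\otimes\bullet+1}$ and $H\pi_*(A^{\otimes\bullet+1})$ are models of $(A_*,A_*A)$.

**Lemma 3.4.** *There are symmetric monoidal equivalences*
$$\mathcal C(A^{\otimes\bullet+1})\simeq\mathrm{Sp}_{p,h},\qquad\mathcal C\big(H\pi_*(A^{\otimes\bullet+1})\big)\simeq\mathrm{Fr}_{p,h}.$$

*Proof.* Let $T$ be the identity or $H\pi_*$. In view of (I), we must show that $\operatorname{Tot}\mathrm{Mod}_{T(A^{\otimes\bullet+1})}\simeq\operatorname{Tot}\mathrm{Mod}_{T(E^{\otimes\bullet+1})}$. We identify both with the limit of the bicosimplicial diagram
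$$([m],[n])\longmapsto\mathrm{Mod}_{T(A^{\otimes m+1}\otimes E^{\otimes n+1})}.$$

Fix $n$ and put $S=E^{\otimes n+1}$. Since $S$ is a commutative $A$-algebra, the coaugmented cosimplicial ring $S\to A^{\otimes\bullet+1}\otimes S$ is split. The limit over $m$ is therefore $\mathrm{Mod}_{TS}$.

Fix $m$ instead and put $S=A^{\otimes m+1}$. As a spectrum, $E$ is a sum of shifts of $A$, so $\pi_*(S\otimes E)$ is flat over $\pi_*S$. By the Künneth formula, $T(S\otimes E^{\otimes\bullet+1})$ is then the Amitsur complex of $TS\to T(S\otimes E)$. A retraction $E\to A$ gives an $S$-linear retraction $S\otimes E\to S\otimes A\to S$. So $TS$ is a retract of $T(S\otimes E)$ as a $TS$-module.

By [Mat16, Proposition 3.22], modules descend along any map of $\mathbb E_\infty$-rings whose source lies in the thick tensor ideal of modules generated by the target. The limit over $n$ is therefore $\mathrm{Mod}_{TS}$. ∎

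The last input is the known bound on cohomological dimension, which [Bar23] also uses. It goes back to Morava and Franke, and is stated as [Pst21, Theorem 2.4]:

> *If $A$ is a $p$-local Landweber exact homology theory of height $h$ and $p>h+1$, then $\mathrm{Ext}^{s,t}_{A_*A}(M,N)=0$ for all comodules $M,N$ and all $s>h^2+h$.*

*Proof of Theorem A.* The hypothesis says that $2p>h^2+(k+2)h+k+1$. This implies $p>h+1$. So $(A_*,A_*A)$ satisfies conditions (1)–(3) of Theorem C with
$$q=2p-2,\qquad d=h^2+h,\qquad e=h.$$
Since both sides of the inequality are integers, it also gives
$$q\ge h^2+(k+2)h+k=d+(k+1)e+k.$$
Apply Theorem C to the two models in Lemma 3.4. ∎

## A Arity restriction of symmetric monoidal functors

We regard a symmetric monoidal $\infty$-category as a functor $\mathrm{Fin}_*\to\mathrm{Cat}_\infty$ satisfying the Segal condition, and a symmetric monoidal functor as a natural transformation.

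**Proposition A.1.** *Let $\mathcal C,\mathcal D$ be symmetric monoidal $\infty$-categories, and suppose that the mapping spaces of $\mathcal D$ are $(k-1)$-truncated, where $k\geq1$. Then restriction is an equivalence*
$$\mathrm{Map}(\mathcal C,\mathcal D)\xrightarrow{\ \simeq\ }\mathrm{Map}\big(\mathcal C|_{\mathrm{Fin}_*^{\le k+2}},\,\mathcal D|_{\mathrm{Fin}_*^{\le k+2}}\big).$$

For $k=1$ this recovers the classical fact that the axioms for a symmetric monoidal functor involve at most three objects. We prove it by the deletion–contraction recursion familiar from chromatic polynomials of graphs.

For a finite set $S$, let $y_S\colon\mathrm{Fin}_*\to\mathrm{Set}$ be the functor corepresented by $S_+$. Thus $y_S(T_+)$ is the set of maps $f\colon S\to T_+$. For a simple graph $G$ with vertex set $S$, let $K_G\subseteq y_S$ be the subfunctor of those $f$ that are *not* proper colorings of $G$ by $T$. That is, $f$ sends some vertex to the base point, or takes the same value at both ends of some edge.

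By convention, a $j$-truncated map with $j\le-2$ is an equivalence.

**Lemma A.2.** *Let $M\colon\mathrm{Fin}_*\to\mathcal S$ satisfy the Segal condition, with $M(1_+)$ a $k$-truncated space. For every simple graph $G$ with nonempty finite vertex set $S$, the restriction map*
$$\rho_G\colon M(S_+)=\mathrm{Map}(y_S,M)\longrightarrow\mathrm{Map}(K_G,M)$$
*is $(k+1-|S|)$-truncated.*

*Proof.* We use induction on the number of edges.

Suppose that $G$ has no edges. For $U\subseteq S$, identify $y_U$ with the subfunctor of $y_S$ of maps sending $S\setminus U$ to the base point. Then $K_G$ is the homotopy colimit of the $y_U$ over the proper subsets $U\subsetneq S$. Indeed, for each element of $K_G$, the proper subsets $U$ for which it lies in $y_U$ form a poset with a least element. By the Segal condition,
$$\mathrm{Map}(K_G,M)\simeq\lim_{U\subsetneq S}M(1_+)^U\simeq\prod_{s\in S}\ \lim_{s\in U\subsetneq S}M(1_+).$$
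If $|S|=1$ this is a point, and $\rho_G$ is $k$-truncated. If $|S|\ge2$, each indexing poset on the right has the least element $\{s\}$, so $\rho_G$ is an equivalence.

Now let $a$ be an edge of $G$. Let $G\setminus a$ be its deletion. Let $G/a$ be its contraction, with parallel edges merged, and with vertex set $S/a$. Both graphs have fewer edges than $G$. Identify $y_{S/a}$ with the subfunctor of $y_S$ of maps that agree at the two ends of $a$. Then
$$K_G=K_{G\setminus a}\cup y_{S/a},\qquad K_{G\setminus a}\cap y_{S/a}=K_{G/a}.$$
A pushout of sets along injections is a homotopy pushout. Hence the restriction
$$b\colon\mathrm{Map}(K_G,M)\longrightarrow\mathrm{Map}(K_{G\setminus a},M)$$
is a base change of $\rho_{G/a}$.

Put $j=k+1-|S|$. By induction, $b$ is $(j+1)$-truncated and $b\rho_G=\rho_{G\setminus a}$ is $j$-truncated. The map $\rho_G$ is the composite of a base change of the diagonal of $b$ and a base change of $b\rho_G$. Both are $j$-truncated, so $\rho_G$ is too. ∎

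*Proof of Proposition A.1.* Let $M$ be as in Lemma A.2, let $|S|\ge k+3$, and let $G$ be the complete graph on $S$. Then $\rho_G$ is an equivalence. Its target is the limit of $M(T_+)$ over the category of non-injective pointed maps $S_+\to T_+$.

This category contains the category of maps $S_+\to T_+$ with $|T|<|S|$. In each of the two, the full subcategory of surjections is initial, since taking images is right adjoint to its inclusion. The two limits therefore agree, and
$$M(S_+)\xrightarrow{\ \simeq\ }\lim_{S_+\to T_+,\ |T|<|S|}M(T_+). \tag{V}$$

For any $\infty$-category $\mathcal K$, the functor $M=\mathrm{Map}(\mathcal K,\mathcal D(-))$ satisfies the Segal condition. The space $M(1_+)$ is $k$-truncated, because $\mathrm{Fun}(\mathcal K,\mathcal D(1_+))$ has $(k-1)$-truncated mapping spaces. By the Yoneda lemma, (V) holds with $\mathcal D$ in place of $M$.

This says that for every $s\ge k+3$, the functor $\mathcal D|_{\mathrm{Fin}_*^{\le s}}$ is right Kan extended from $\mathrm{Fin}_*^{\le s-1}$. Restricting natural transformations $\mathcal C\to\mathcal D$ from $\mathrm{Fin}_*^{\le s}$ to $\mathrm{Fin}_*^{\le s-1}$ is therefore an equivalence. Since $\mathrm{Fin}_*$ is the union of these subcategories, the proposition follows by taking the limit over $s$. ∎
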